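\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\R}{\mathop{\rm Re}\nolimits}
\newcommand{\I}{\mathop{\rm Im}\nolimits}

\begin{document}

\title[Pointlike fields for nets of local algebras]{Decomposition theorems and existence theorems\\ for pointlike fields of local nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a net of local algebras with the Bisognano--Wichmann property always has pointlike covariant fields, provided that analytic test functions are admitted. Every local observable is the sum of a series of finite-component tensor fields taken at one point. These fields are defined on the Gelfand--Shilov spaces $S^\beta$, $0\le\beta<1$, and satisfy the Wightman axioms with asymptotic commutativity in place of locality. Conversely, the existence of enough such fields implies the Bisognano--Wichmann property. If the net is also additive, then there are enough tensor fields that are strictly local in the sense of hyperfunction field theory. No phase space condition, mass gap or conformal symmetry is assumed.
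\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the scope of quantum field theory over spaces of analytic test functions. In this theory the fields are generalized functions on $S^\beta$, $0\le\beta<1$. Locality is replaced by asymptotic commutativity, the requirement that the closed light cone be a carrier cone of the commutator~\cite{FS}. Soloviev~\cite{S1} supplied the decomposition and kernel theorems needed to work with carrier cones. He also showed that asymptotic commutativity yields the PCT and spin-statistics theorems~\cite{S2} and an extension of the Borchers classes~\cite{S3}. The standard examples are Wick power series of free fields~\cite{SS}. Which theories can be described by such fields?

The question is connected with an old problem of the axiomatic approach: does a theory given by its local algebras have any pointlike fields? Fredenhagen and Hertel~\cite{FH} characterized the fields with polynomial energy bounds that are associated with a net, and Summers~\cite{Su} treated more general bounds. These results do not say that such fields exist. Bostelmann~\cite{Bo}, developing a proposal of Haag and Ojima~\cite{HO}, obtained existence from a strong short-distance phase space condition. For chiral conformal nets, fields are extracted by means of dilations~\cite{FJ,HT}. We know of no existence theorem for a general Poincar\'e covariant net, and there are interacting nets, such as those of~\cite{L}, that were constructed without fields.

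We prove the following results in every dimension $d\ge2$.
\begin{itemize}
\item If a net has the Bisognano--Wichmann property, then each local observable is the sum of a series of finite-component tensor fields at one point (Theorem~3). These fields satisfy the Wightman axioms over $S^\beta$ with asymptotic commutativity (Theorem~1).
\item The Bisognano--Wichmann property is necessary and sufficient for such fields to create a dense subspace from the vacuum (Theorem~4).
\item If the net is also additive, then a dense subspace is already created by strictly local tensor fields. These are hyperfunction fields in the sense of Nagamachi and Mugibayashi~\cite{NM} (Theorem~5).
\end{itemize}
The Bisognano--Wichmann property holds for nets generated by Wightman fields~\cite{BW}, for conformal nets~\cite{BGL}, and for asymptotically complete massive theories~\cite{M}. Thus the framework of~\cite{FS,S1} covers all of these nets.

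The main step is to show that the orbit of a bounded local observable under the Lorentz group extends holomorphically to the whole complex Lorentz group. Weyl's unitary trick then splits the observable into finite-dimensional components. Continuations of this kind are known for one-particle wave functions~\cite{BE} and for the form factors of integrable models~\cite{BC}. Our Lemma~1 is a variant of the analytic operator functions used by Borchers~\cite{B1,B2}. The idea of viewing fields as limits of local observables after energy damping comes from~\cite{FH}. The uniqueness argument with analytic wave front sets in Sect.~6 follows~\cite{S2,SVW}.

The paper proceeds as follows. In Sect.~2 we fix the assumptions and introduce Banach spaces of forms localized near a point. In Sect.~3 we show that their elements define asymptotically commuting fields. Sect.~4 deals with complex Lorentz transformations. The decomposition theorem and its converse are proved in Sect.~5, and strictly local fields are constructed in Sect.~6. An approximation lemma is deferred to the Appendix.

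\section{Basic definitions and preliminaries}

We write points of Minkowski space as $x=(x^0,\mathbf x)$ and put
$$
O_r=\{x\colon |x^0|+|\mathbf x|<r\},
$$
so that $O_r+O_s=O_{r+s}$. Double cones are the Poincar\'e transforms of these sets. Let $G=SO_0(1,d-1)$, and let $G_\oC\cong SO(d,\oC)$ be the complex Lorentz group.

A {\it net} is an isotonous family of von Neumann algebras $\cA(O)$ on a Hilbert space $\cH$, indexed by double cones, with the following properties.
\begin{itemize}
\item The algebras of spacelike separated double cones commute.
\item The family is covariant under a strongly continuous unitary representation $U$ of $G\ltimes\oR^d$. We write $\alpha={\rm Ad}\,U$.
\item The translations $U(x)=e^{iPx}$ have spectrum in the closed forward cone $\bar V_+$. We put $H=P^0$.
\item There is a unique invariant vector $\Omega$ up to a factor, and it is cyclic for $\bigcup_O\cA(O)$.
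\end{itemize}
The net is {\it additive} if, whenever $0<\epsilon<r$, the algebra $\cA(O_r)$ lies in the von Neumann algebra generated by $\alpha_x(\cA(O_\epsilon))$, $x\in O_r$.

Let $M$ be the algebra generated by all $\cA(O)$ with $O$ in the wedge $x^1>|x^0|$. By the Reeh--Schlieder argument, $\Omega$ is cyclic and separating for $M$. Hence it is separating for every $\cA(O)$. Let $S=J\Delta^{1/2}$ be the Tomita operator of $(M,\Omega)$, and put
$$
D(s)=\Delta^{-is/2\pi},\qquad \sigma_s={\rm Ad}\,D(s).
$$
Let $\Lambda(s)$ be the boost with $\Lambda(s)e_1=e_0\sinh s+e_1\cosh s$. Borchers' theorem~\cite{B1} states that in every net
\begin{equation}
D(s)U(x)D(-s)=U(\Lambda(s)x),\qquad JU(se_1)J=U(-se_1).
\label{bor}
\end{equation}
The {\it Bisognano--Wichmann property} is the identity $D(s)=U(\Lambda(s))$.

By a {\it form} we mean a sesquilinear form on the subspace of vectors of bounded energy. The forms $\phi$ for which
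$$
\|\phi\|_\tau=\|e^{-\tau H}\phi\, e^{-\tau H}\|
$$
is finite make up a Banach space $\cF_\tau$. This norm decreases as $\tau$ increases. For each compact subset of $G$ there is a constant $c$ such that, for $g$ in this subset,
\begin{equation}
gO_r\subset O_{cr},\qquad \|\alpha_g(\phi)\|_{c\tau}\le\|\phi\|_\tau .
\label{real}
\end{equation}
The second relation follows from the spectrum condition. By \eqref{bor}, it also holds for $\sigma_s$, with $c=e^{|s|}$.

\begin{definition}
The space $\cX_r$ consists of the forms that can be written as
$$
\phi=\sum_{k=1}^\infty B_k,\qquad B_k\in\cA(O_r),\qquad
\sum_k\bigl(\|B_k\|\,\|B_k\|_r\bigr)^{1/2}<\infty .
$$
The norm $\|\phi\|_{(r)}$ is the infimum of the last sum over all such representations. We put $\cX=\bigcup_{r>0}\cX_r$ and $\cX_0=\bigcap_{r>0}\cX_r$.
\end{definition}

Since $\|B\|_r\le\|B\|$, the series converges in $\cF_r$ and $\|\phi\|_r\le\|\phi\|_{(r)}$. Concatenation of series shows that $\cX_r$ is complete. It is the real interpolation space with indices $(1/2,1)$ between $\cA(O_r)$ and $\cF_r$. It is invariant under taking adjoints, and for $r<r'$ the inclusion $\cX_r\subset\cX_{r'}$ is a contraction.

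\begin{definition}
A {\it tensor field} of the net is a finite system of forms $\phi_b\in\cX$ such that
$$
\alpha_g(\phi_b)=\sum_a\phi_a\,\pi_{ab}(g),\qquad g\in G,
$$
where $\pi$ is a finite-dimensional holomorphic representation of $G_\oC$. It is {\it strictly local} if all $\phi_b$ lie in $\cX_0$.
\end{definition}

The form $\phi_b$ is the value of the field at the origin. The adjoint of a tensor field is again a tensor field.

We recall the definitions of~\cite{S1}. For an open cone $V\subset\oR^n$ and $0\le\beta<1$, the space $S^\beta(V)$ consists of the entire functions that satisfy, for some $B$ and all $N$,
\begin{equation}
|f(x+iy)|\le C_N(1+|x|)^{-N}
\exp\bigl\{(B\,{\rm dist}(x,V))^{1/(1-\beta)}+|By|^{1/(1-\beta)}\bigr\}.
\label{Sb}
\end{equation}
It carries the natural inductive limit topology. A functional on $S^\beta(\oR^n)$ is {\it carried} by a closed cone $K$ if it extends continuously to $S^\beta(V)$ for every open cone $V\supset K\setminus\{0\}$. By \cite[Theorem~6]{S1}, separately continuous bilinear forms on $S^\beta(\oR^d)$ are identified with continuous functionals on $S^\beta(\oR^{2d})$. Finally, $S^1(\oR^d)$ denotes the space of functions analytic in some strip $|y|<\delta$ and rapidly decreasing there.

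\section{The asymptotic commutativity theorem}

For $\phi\in\cF_r$ we define $\phi(f)=\int f(x)\alpha_x(\phi)\,dx$ as a form. Shifting the integration over $x^0$ into the complex plane gives, for $\lambda\ge0$,
$$
e^{\lambda H}\phi(f)e^{-(\lambda+2r)H}
=\int f\bigl(x+i(\lambda+r)e_0\bigr)\,\alpha_x\bigl(e^{-rH}\phi\,e^{-rH}\bigr)\,dx .
$$
Therefore
\begin{equation}
\|e^{\lambda H}\phi(f)e^{-(\lambda+2r)H}\|\le\|\phi\|_r\int\bigl|f\bigl(x+i(\lambda+r)e_0\bigr)\bigr|\,dx .
\label{op}
\end{equation}
We introduce two dense Poincar\'e invariant subspaces,
$$
\cD=\bigcap_{\lambda>0}e^{-\lambda H}\cH,\qquad
\cD_1=\bigcup_{\lambda>0}e^{-\lambda H}\cH .
$$
By \eqref{op}, each $\phi\in\cX$ defines an operator-valued generalized function on $S^\beta(\oR^d)$, $0\le\beta<1$, with invariant domain $\cD$. If $\phi\in\cX_0$, then $r$ and $\lambda$ can be taken arbitrarily small. In that case $\phi(f)$ is defined for $f\in S^1(\oR^d)$ and leaves $\cD_1$ invariant.

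Thus tensor fields satisfy the domain, covariance and spectral axioms of Wightman. To treat the commutators, we put
$$
Z_r=\bigl\{(x+i\eta e_0,y)\colon x,y\in\oR^d,\
|\mathbf x-\mathbf y|\le|x^0-y^0|+5r,\ |\eta|\le2r\bigr\}.
$$

\begin{theorem}
Let $\phi,\phi'\in\cX_r$ and $\Phi,\Psi\in\cD$. The functional $v$ determined by
$v(f_1\otimes f_2)=\langle\Phi,[\phi(f_1),\phi'(f_2)]\Psi\rangle$ satisfies
\begin{equation}
|v(f)|\le C\,\|\phi\|_{(r)}\|\phi'\|_{(r)}\,\|e^{3rH}\Phi\|\,\|e^{3rH}\Psi\|\,
\sup_{Z_r}(1+|x|+|y|)^{2d+1}|f| .
\label{ac}
\end{equation}
Consequently, for every $0\le\beta<1$ it is carried by the cone $\{(x-y)^2\ge0\}$.

If $\phi,\phi'\in\cX_0$ and $\Phi,\Psi\in\cD_1$, then \eqref{ac} holds for test functions in $S^1$ and all sufficiently small $r$. The commutator is then a Fourier hyperfunction supported in this cone.
\end{theorem}

\begin{proof}
We first consider $B,B'\in\cA(O_r)$. Put $N=\|e^{3rH}\Phi\|\,\|e^{3rH}\Psi\|$, fix $\mathbf x$, and write $x=(t,\mathbf x)$. By the spectrum condition, $\langle\Phi,\alpha_x(B)B'\Psi\rangle$ continues analytically to $-2r<\I t<0$, and $\langle\Phi,B'\alpha_x(B)\Psi\rangle$ continues to $0<\I t<2r$. The two functions agree for real $t$ with $|t|<|\mathbf x|-2r$. Hence they form one function $w(t)$, analytic in the strip $|\I t|<2r$ cut along the rest of the real axis. We have
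$$
|w|\le N\|B\|\,\|B'\|\quad\text{everywhere},\qquad
|w|\le N\|B\|_r\|B'\|_r\quad\text{for }|\I t|=2r .
$$
The second bound holds because on these lines the factor $e^{-2rH}$ stands between $B$ and $B'$.

Let $t_0$ be real with $|t_0|\le|\mathbf x|-5r$. Then $w$ is analytic in the rectangle $|\R t-t_0|<3r$, $|\I t|<2r$. The harmonic measure of its vertical sides is majorized by
$$
\frac{(\R t-t_0)^2-(\I t)^2+4r^2}{9r^2},
$$
which is less than $1/2$ when $\R t=t_0$. By the two-constants theorem,
\begin{equation}
|w(t)|\le N\bigl(\|B\|\,\|B\|_r\bigr)^{1/2}\bigl(\|B'\|\,\|B'\|_r\bigr)^{1/2}
\label{two}
\end{equation}
on the vertical segment through $t_0$. Thus \eqref{two} holds on the whole boundary of the region $|\R t|\ge|\mathbf x|-5r$, $|\I t|\le2r$.

By Cauchy's theorem, the integral of the commutator against a test function over real $t$ equals the integral of $w$ times this function over that boundary. To restore the variable $y$, we replace $\Phi,\Psi$ by $U(-y)\Phi,U(-y)\Psi$, which does not change $N$. Integrating over $\mathbf x$ and $y$, we obtain \eqref{ac} for $B,B'$, with the square roots from \eqref{two} in place of the norms $\|\cdot\|_{(r)}$.

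By \eqref{op}, the number $v(f_1\otimes f_2)$ is a continuous bilinear function of $(\phi,\phi')\in\cF_r\times\cF_r$. We may therefore sum over the series representing $\phi$ and $\phi'$. This proves \eqref{ac} for finite sums of product functions, and these are dense.

The set $Z_r$ lies within a bounded distance of the real cone $\{(x-y)^2\ge0\}$. By \eqref{Sb}, the supremum in \eqref{ac} is a continuous seminorm on $S^\beta(V)$ for every conic neighborhood $V$ of this cone. The Hahn--Banach theorem gives the required extension.

For $\phi,\phi'\in\cX_0$ the same proof applies as soon as $r$ is small enough for the given vectors and test functions. The sets $Z_r$ shrink to the cone as $r\to0$, which is the support property in question.
\end{proof}

Since $\cA(O_r)\subset\cX_r$, the theorem also shows that the fields commute asymptotically with the local observables.

\section{Complex Lorentz transformations of local observables}

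The first lemma holds in every net.

\begin{lemma}
Let $A\in\cA(O_R)$. The function $s\mapsto\sigma_s(A)$ extends to an entire form-valued function of period $2\pi i$, and
\begin{equation}
\|\sigma_s(A)\|_\tau\le\|A\|\qquad\text{for}\quad\tau\ge Re^{|\R s|}.
\label{boost}
\end{equation}
\end{lemma}

\begin{proof}
Put $b=Re_1$. We prove the statement for all $A$ in the algebra
$$
\mathcal N=\alpha_{-b}(M)\cap\alpha_b(M'),
$$
which contains $\cA(O_R)$. Let $T_A=U(b)AU(b)$. For $B\in M$ we have
$$
T_AB\Omega=\alpha_b(A)\,\alpha_{2b}(B)\,\Omega .
$$
The two factors on the right belong to $M$ and commute. Hence $ST_AB\Omega=T_{A^*}SB\Omega$. As $M\Omega$ is a core of $S$, it follows that
$$
\Delta^{1/2}T_A\supset JT_{A^*}J\,\Delta^{1/2}.
$$

We apply the three-lines theorem to matrix elements between vectors with compact spectrum for $\log\Delta$. It shows that $T(s)=\sigma_s(T_A)$ extends to the strip $0\le\I s\le\pi$ as a weakly continuous operator function, analytic in the interior, with
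$$
\|T(s)\|\le\|A\|,\qquad T(t+i\pi)=\sigma_t(JT_{A^*}J)\quad(t\in\oR).
$$

For real $s$, relation \eqref{bor} gives
\begin{equation}
\sigma_s(A)=U(-\Lambda(s)b)\,T(s)\,U(-\Lambda(s)b).
\label{formula}
\end{equation}
On vectors of bounded energy, the outer factors are entire in $s$. So \eqref{formula} continues $\sigma_s(A)$ to the strip. The spectrum condition gives
$$
|P\cdot\I\Lambda(s)b|\le Re^{|\R s|}H,
$$
and \eqref{boost} follows in the strip.

At $s=t+i\pi$ we have $\Lambda(s)b=-\Lambda(t)b$, while $JT_{A^*}J=U(-b)JA^*JU(-b)$. Thus the right-hand side of \eqref{formula} equals $\sigma_t(JA^*J)$ there. By \eqref{bor} and the relation $JMJ=M'$, the map $A\mapsto JA^*J$ is an isometric involution of $\mathcal N$. We can therefore repeat the construction in the successive strips and join the pieces by Morera's theorem. The resulting function has period $2\pi i$.
\end{proof}

\begin{theorem}
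Suppose that the net has the Bisognano--Wichmann property, and let $A\in\cA(O_R)$. Then $g\mapsto\alpha_g(A)$ extends to a holomorphic form-valued function on $G_\oC$. For each relatively compact open set $Q\subset G_\oC$ there are constants $c$ and $C$, depending only on $Q$, such that this function is holomorphic from $Q$ to $\cX_{cR}$ and
\begin{equation}
\|\alpha_g(A)\|_{(cR)}\le C\,\|A\|^{3/4}\|A\|_R^{1/4},\qquad g\in Q.
\label{main}
\end{equation}
\end{theorem}

\begin{proof}
We call a one-parameter subgroup of $G$ a boost if it is conjugate to $\Lambda$.

{\it Step 1: products of boosts.} Fix boosts $\Lambda_1,\dots,\Lambda_n$ and put
$$
g(t)=\Lambda_1(t_1)\cdots\Lambda_n(t_n).
$$
Let $A_\kappa$, $\kappa\in\mathbb N^n$, be the coefficients of $\alpha_{g(t)}(A)$ with respect to the products $C_\kappa(t)$ of Chebyshev polynomials on $[-1,1]^n$. They are weak integrals of Lorentz transforms of $A$. By \eqref{real}, there is a constant $c_0$ such that
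\begin{equation}
A_\kappa\in\cA(O_{c_0R}),\qquad\|A_\kappa\|\le2^n\|A\|,\qquad
\|A_\kappa\|_{c_0R}\le2^n\|A\|_R .
\label{ch1}
\end{equation}

Fix all the variables except $t_j$ in $[-1,1]$. Then
$$
\alpha_{g(t)}(A)=\alpha_{g_1}\sigma_{t_j}\alpha_{g_2}(A),
$$
where $g_1,g_2$ range over a compact subset of $G$. Let $\rho>1$, and consider the ellipse with foci $\pm1$ whose semi-axes have sum $\rho^n$. By Lemma~1 and \eqref{real}, the function is analytic in $t_j$ inside this ellipse and is bounded there by $\|A\|$ in the norm $\|\cdot\|_{cR}$. Here $c\ge c_0$ depends only on $\rho$ and the boosts.

We apply Bernstein's estimate of Chebyshev coefficients in the variable for which $\kapp_j$ is largest. Since $\max_j\kappa_j\ge|\kappa|/n$, we get
\begin{equation}
\|A_\kappa\|_{cR}\le2^n\rho^{-|\kappa|}\|A\| .
\label{ch2}
\end{equation}
Taking the geometric mean of \eqref{ch2} and the last inequality in \eqref{ch1}, we find
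$$
\bigl(\|A_\kappa\|\,\|A_\kappa\|_{cR}\bigr)^{1/2}
\le2^n\rho^{-|\kappa|/4}\|A\|^{3/4}\|A\|_R^{1/4}.
$$
On any bounded subset of $\oC^n$ we have $|C_\kappa(t)|\le a^{|\kappa|}$ for some $a$. If $\rho>a^4$, then $\sum_\kappa A_\kappa C_\kappa(t)$ converges uniformly in $\cX_{cR}$ on this subset and satisfies the bound \eqref{main}.

As $\rho$ is arbitrary, the sum is an entire form-valued function. It coincides with $\alpha_{g(t)}(A)$ on the cube. By Lemma~1, applied to one variable at a time, it does so for all real $t$. For the same reason it has period $2\pi i$ in each variable.

{\it Step 2: passage to $G_\oC$.} The generators of boosts span the Lie algebra of $G$. So there is a product $y(u)$ of boosts that maps a ball around $u=0$ biholomorphically onto a neighborhood $\mathcal U$ of the identity in $G_\oC$.

Let $g(t)$ be any product of boosts. Step~1, applied to $g(t)y(u)$, gives an entire function $F(t,u)$. For each complex $t$ it defines a holomorphic function on $g(t)\mathcal U$. The functions belonging to nearby values $t,t'$ agree near $g(t)$. Indeed, the identity
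$$
F(t',u)=F\bigl(t,\,y^{-1}(g(t)^{-1}g(t')y(u))\bigr)
$$
holds for real arguments, and it persists analytically near the connected set $\{t=t',\ u=0\}$.

Thus the germ of $\alpha_g(A)$ at the identity continues along every path made of segments of complex boosts. If $h$ is the endpoint of such a path, the continuation is holomorphic on all of $h\mathcal U$. Every point of $h\mathcal U$ is reached by appending further segments inside this set. Hence the germ continues along every path in $G_\oC$.

By the monodromy theorem, we obtain a holomorphic function on the universal cover of $G_\oC$. The fundamental group of $G_\oC$ is generated by the loop $\Lambda(i\varphi)$, $0\le\varphi\le2\pi$. By periodicity, the germ returns to itself along this loop. So the function is single-valued on $G_\oC$.

Finally, $Q$ is covered by finitely many sets $g(t)\mathcal U$, which do not depend on $A$ or $R$. Step~1 gives \eqref{main} on each of them.
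\end{proof}

\section{The decomposition theorem and its converse}

Let $K\cong SO(d)$ be the compact real form of $G_\oC$, with normalized Haar measure $dk$. From now on, $c$ denotes the constant of Theorem~2 for a fixed neighborhood of $K$. It depends only on $d$. Every irreducible representation $\pi$ of $K$ extends holomorphically to $G_\oC$. For a local observable $A$ we define a matrix of forms by
$$
(\Pi_\pi A)_{ab}=\dim\pi\int_K\pi_{ab}(k^{-1})\,\alpha_k(A)\,dk .
$$

\begin{theorem}
Suppose that the net has the Bisognano--Wichmann property, and let $A\in\cA(O_R)$. Each row of $\Pi_\pi A$ is a tensor field with components in $\cX_{cR}$, and
\begin{equation}
\|(\Pi_\pi A)_{ab}\|_{(cR)}\le C_\pi\|A\|^{3/4}\|A\|_R^{1/4}.
\label{Pi}
\end{equation}
Moreover,
\begin{equation}
A=\sum_\pi{\rm tr}\,\Pi_\pi A,
\label{dec}
\end{equation}
where the series converges absolutely in $\cX_{cR}$.
\end{theorem}

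\begin{proof}
The estimate \eqref{Pi} follows from \eqref{main}. For $g\in G$, the identity $\alpha_g(\alpha_h(A))=\alpha_{gh}(A)$ extends from $h\in G$ to $h\in G_\oC$ by analyticity. Hence
$$
\alpha_g(\Pi_\pi A)=\dim\pi\int_K\pi(k^{-1})\,\alpha_{gk}(A)\,dk .
$$
The right-hand side is holomorphic in $g\in G_\oC$. For $g\in K$ it equals $(\Pi_\pi A)\,\pi(g)$, by the invariance of $dk$. Holomorphic functions that agree on $K$ agree on $G_\oC$, so the same equality holds for $g\in G$. This is the required transformation law.

The function $k\mapsto\alpha_k(A)$ is smooth from $K$ to the Banach space $\cX_{cR}$. Its Peter--Weyl series therefore converges absolutely, and its value at the identity is \eqref{dec}.
\end{proof}

\begin{theorem}
The following properties of a net are equivalent.
\begin{enumerate}
\item[(a)] The net has the Bisognano--Wichmann property.
\item[(b)] The vectors $\phi(f)\Omega$, where $\phi$ is a component of a tensor field and $f\in S^0(\oR^d)$, span a dense subspace of $\cH$.
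\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By \eqref{dec} and \eqref{op}, the closed span in (b) contains $A(f)\Omega$ for every local $A$. These vectors are total. Indeed, $A(f)\Omega=\hat f(P)A\Omega$, and $\hat f$ is an arbitrary smooth function of compact support.

Now assume (b). Let $B\in\cA(O_r)$, $L>0$ and $\tau=re^L$. By Lemma~1, we have $\|\sigma_s(B)\|_\tau\le\|B\|$ in the disc $|s|\le L$. On the real diameter of this disc we have $\|\sigma_s(B)\|_\tau\le\|B\|_r$. In each half-disc, the harmonic measure of the diameter exceeds $1/2$ at the points with $|s|\le L/3$. Therefore
$$
\|\sigma_s(B)\|_\tau\le\bigl(\|B\|\,\|B\|_r\bigr)^{1/2},\qquad|s|\le L/3 .
$$
Summing over a representing series, we see that $\sigma_s(\phi)$ is entire and $2\pi i$-periodic for every $\phi\in\cX$. For $|s|\le L/3$ it is bounded in some $\cF_\tau$.

The operators $U(\Lambda(s))$ preserve $M$ and $\Omega$, so they commute with $\Delta$. Hence
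$$
Z(s)=D(s)U(\Lambda(-s))
$$
is a unitary group. It fixes $\Omega$ and, by \eqref{bor}, commutes with the translations. For a tensor field we obtain
$$
Z(s)\,\phi_b(f)\Omega=\sum_a\pi_{ab}(\Lambda(-s))\,\bigl(\sigma_s(\phi_a)\bigr)(f)\,\Omega .
$$
The right-hand side is an entire vector-valued function of period $2\pi i$. Its norm is constant along horizontal lines, because $Z$ is a unitary group. So it is bounded, and hence constant. By (b), we conclude that $Z(s)=1$.
\end{proof}

\section{The existence of strictly local fields}

The fields of Theorem~3 obey \eqref{ac} with $r=cR$, so their nonlocality is limited by the size of the observable that we started from. In this respect they resemble the fields with a fundamental length of~\cite{BN}. We now remove this length.

\begin{theorem}
Suppose that the net is additive and has the Bisognano--Wichmann property. Then the vectors $\phi(f)\Omega$, where $\phi$ is a component of a strictly local tensor field and $f\in S^0(\oR^d)$, span a dense subspace of $\cH$.

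Moreover, let $\mathcal Y_R$ be the closed linear span of these components in $\cX_{4cR}$. Every self-adjoint contraction in $\cA(O_R)$ is a strong limit of self-adjoint contractions belonging to $\cA(O_{2R})\cap\mathcal Y_R$.
\end{theorem}

By Theorem~1, these fields are mutually local hyperfunction fields on the common invariant domain $\cD_1$.

The proof is a Mittag-Leffler argument, so it requires approximation in norm. Additivity provides only weak approximation. The following lemma, proved in the Appendix, bridges this gap. We put $R_j=4^{-j}R$.

\begin{lemma}
Suppose that the net is additive. Let $A\in\cA(O_R)$ be a self-adjoint contraction and let $\epsilon>0$. There are finite sets $\cT_j\subset\cA(O_{2R_j})$, $j\ge0$, of self-adjoint contractions with the following properties.
\begin{enumerate}
\item[(i)] $\cT_0=\{A_0\}$, where $\|(A_0-A)\Omega\|\le\epsilon$.
\item[(ii)] The map $x\mapsto\alpha_x(B)$ is norm continuous for every $B\in\cT_j$.
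\item[(iii)] $\cT_j$ lies in the unital $C^*$-algebra generated by $\alpha_x(\cT_{j+1})$, $x\in O_{2R_j}$.
\end{enumerate}
\end{lemma}

Let $\mathfrak B_j\subset\cA(O_{3R_j})$ be the unital $C^*$-algebra generated by $\alpha_x(\cT_j)$, $x\in O_{R_j}$. Put $r_j=4cR_j$. We fix $\pi$, write $\Pi=\Pi_\pi$, and use the norms $\|\cdot\|_{(r)}$ also for matrices of forms.

\begin{lemma}
The closure of $\Pi\mathfrak B_{j+1}$ in the norm $\|\cdot\|_{(r_j)}$ contains $\Pi\mathfrak B_j$.
\end{lemma}

\begin{proof}
We use two facts about the analytic wave front set of a continuous function $h$ on an open set $Y\subset\oR^m$; see \cite[Theorems~9.6.3 and~8.5.6]{H}.

First, $(x_0,\xi_0)\notin WF_A(h)$ if, for some cutoff $\chi\in C_0^\infty(Y)$ equal to $1$ near $x_0$, the integral
\begin{equation}
\int\chi(x)\,h(x)\,e^{-i\lambda\xi\cdot x-\lambda|x-x'|^2/2}\,dx
\label{fbi}
\end{equation}
decreases exponentially as $\lambda\to+\infty$, uniformly for $(x',\xi)$ near $(x_0,\xi_0)$.

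Second, if $\xi$ is a normal to the support of $h$ at $x_0$, then both $(x_0,\xi)$ and $(x_0,-\xi)$ lie in $WF_A(h)$. It follows that $h=0$ whenever $Y$ is connected, $h$ vanishes on a nonempty open set, and the directions of $WF_A(h)$ lie in a convex cone containing no line.

Now let $\ell$ be a linear functional that is continuous in the norm $\|\cdot\|_{(r_j)}$ and vanishes on $\Pi\mathfrak B_{j+1}$. Put $\tau=4R_j$. By \eqref{Pi},
\begin{equation}
|\ell(\Pi B)|\le C\|B\|^{3/4}\|B\|_\tau^{1/4},\qquad B\in\cA(O_\tau).
\label{ell}
\end{equation}
For $B_1,\dots,B_n\in\cT_{j+1}$ we set
$$
F(x)=\alpha_{x_1}(B_1)\cdots\alpha_{x_n}(B_n),\qquad h(x)=\ell(\Pi F(x)),
$$
and consider $h$ on the connected set $Y=(O_{3R_j})^n$. There $F$ is a norm continuous function with values in $\cA(O_\tau)$. The function $h$ vanishes on $(O_{R_{j+1}})^n$.

Let $\Gamma$ be the open cone of those $y=(y_1,\dots,y_n)$ for which $y_{k+1}-y_k\in V_+$ for all $k<n$. By the spectrum condition, $e^{-\tau H}F(x)e^{-\tau H}$ is the boundary value of a bounded analytic function of $x+iy$, where $x\in\oR^{dn}$ and $y\in\Gamma$ is small.

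Suppose that $\xi_0\cdot y<0$ for some $y\in\Gamma$. Let $B_\lambda$ be the integral \eqref{fbi} with $F$ in place of $h$. Then $B_\lambda\in\cA(O_\tau)$, and $\|B_\lambda\|$ is bounded. Removing the cutoff changes this integral by an exponentially small amount. After that we can shift the contour by $i\delta y$, with $\delta>0$ small. This shows that $\|B_\lambda\|_\tau$ decreases exponentially, uniformly for $(x',\xi)$ near $(x_0,\xi_0)$. By \eqref{ell}, so does $\ell(\Pi B_\lambda)$, which is the integral \eqref{fbi} for $h$.

Thus the directions of $WF_A(h)$ lie in the dual cone of $\Gamma$. This cone contains no line because $\Gamma$ is open. Hence $h=0$ on $Y$.

By \eqref{ell}, the functional $\ell\circ\Pi$ then vanishes on the unital $C^*$-algebra generated by $\alpha_x(\cT_{j+1})$, $x\in O_{3R_j}$. By Lemma~2(iii), this algebra contains $\mathfrak B_j$. The Hahn--Banach theorem completes the proof.
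\end{proof}

\begin{proof}[Proof of Theorem 5]
Take $A_0\in\mathfrak B_0$ from Lemma~2, and let $\delta>0$. By Lemma~3, we can successively choose $A_j\in\mathfrak B_j$ so that
$$
\|\Pi A_{j+1}-\Pi A_j\|_{(r_j)}\le2^{-j-1}\delta .
$$
For $j\ge k$, the form $\Pi A_j$ has entries in $\cX_{r_k}$, and $\|\cdot\|_{(r_k)}\le\|\cdot\|_{(r_j)}$. Therefore the sequence $\Pi A_j$ converges in every $\cX_{r_k}$, and the entries of its limit belong to $\cX_0$. The transformation law passes to the limit by \eqref{real}. So the rows of the limit are strictly local tensor fields.

The limit differs from $\Pi A_0$ by at most $\delta$ in the norm $\|\cdot\|_{(4cR)}$. Since $\delta$ and $\pi$ are arbitrary, the entries of every $\Pi_\pi A_0$ lie in $\mathcal Y_R$. By \eqref{dec}, we have $A_0\in\mathcal Y_R$.

Now let $\epsilon\to0$ in Lemma~2. Then $A_0\to A$ strongly, because these operators are uniformly bounded and $\Omega$ is separating for $\cA(O_{2R})$. This proves the second assertion. It also shows that $\hat f(P)A\Omega$ lies in the closed span of the vectors $\phi(f)\Omega$, which proves the first.
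\end{proof}

\begin{remark}
Some assumption on small regions is needed in Theorem~5. If we replace the algebras of all double cones below a fixed proper size by $\oC1$, we obtain a net with the same wedge algebras and with $\cX_0=\oC1$. Theorem~3 applies to such nets as well.
\end{remark}

\begin{remark}
The fields of Theorem~5 satisfy $\|\phi\|_\tau<\infty$ for every $\tau>0$, so they grow more slowly than any exponential of the energy. We do not claim that they are tempered or that they admit test functions of compact support. Polynomial bounds are known under the additional phase space condition of~\cite{Bo}. Nor do we claim that finitely many fields always suffice.
\end{remark}

\bigskip
\begin{center}
{\bf Appendix.}
\end{center}

\begin{proof}[Proof of Lemma 2]
On the self-adjoint contractions of $\cA(O_{2R})$, the metric $\|(B-B')\Omega\|$ is complete and defines the strong topology. For finite tuples we use the maximum of this metric over the entries. Let $\theta(t)=\max(-1,\min(t,1))$.

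We construct finite tuples $\cS_j$ of self-adjoint contractions in $\cA(O_{R_j})$, starting from $\cS_0=(A)$. At the same time we construct maps $\Theta_j$ that send tuples of the length of $\cS_{j+1}$ to tuples of the length of $\cS_j$. Each component of $\Theta_j$ has the form
\begin{equation}
b\longmapsto\int\varphi(x)\,\alpha_x\bigl(\theta(p(b))\bigr)\,dx .
\label{Theta}
\end{equation}
Here $p(b)$ is a self-adjoint polynomial in finitely many translates $\alpha_y(b_i)$ with $y\in O_{R_j}$, and $\varphi$ is a smooth probability density supported in $O_{R_{j+1}}$.

Any such map takes self-adjoint contractions in $\cA(O_{2R_{j+1}})$ to self-adjoint contractions in $\cA(O_{2R_j})$, because $3R_{j+1}+R_j<2R_j$. It is strongly continuous. Indeed, polynomials and the continuous functional calculus are strongly continuous on bounded sets, and dominated convergence applies to the integral.

Suppose that $\cS_j$ has been chosen. By additivity and Kaplansky's density theorem, each entry of $\cS_j$ can be strongly approximated by a self-adjoint contraction of the form $p(\cS_{j+1})$, for a suitable finite tuple $\cS_{j+1}$ in $\cA(O_{R_{j+1}})$. The function $\theta$ leaves such an operator unchanged. Taking $\varphi$ concentrated near the origin, we can make $\Theta_j(\cS_{j+1})$ as close to $\cS_j$ as we wish. By the continuity of the maps already chosen, we can arrange that
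$$
{\rm dist}\bigl(\Theta_i\cdots\Theta_j(\cS_{j+1}),\ \Theta_i\cdots\Theta_{j-1}(\cS_j)\bigr)\le2^{-j-1}\epsilon,
\qquad0\le i\le j .
$$

Hence the limits
$$
\cT_i=\lim_{j\to\infty}\Theta_i\cdots\Theta_j(\cS_{j+1})
$$
exist in $\cA(O_{2R_i})$, and (i) holds. By continuity, $\cT_i=\Theta_i(\cT_{i+1})$. Thus every entry of $\cT_i$ is an average with a smooth density, which gives (ii).

Property (ii) for $\cT_{i+1}$ implies that, for $b=\cT_{i+1}$, the integrand in \eqref{Theta} is norm continuous. The integral is then a norm limit of Riemann sums. These sums lie in the unital $C^*$-algebra generated by $\alpha_x(\cT_{i+1})$, $x\in O_{R_i+R_{i+1}}$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{FS} V.~Ya.~Fainberg and M.~A.~Soloviev, {\it Nonlocalizability and asymptotic commutativity}, Theor. Math. Phys. {\bf 93} (1992), 1438; arXiv:hep-th/9211099.

\bibitem{S1} M.~A.~Soloviev, {\it Decomposition theorems and kernel theorems for a class of functional spaces}, Izv. Math. {\bf 70} (2006), 1051; arXiv:0708.0806.

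\bibitem{S2} M.~A.~Soloviev, {\it PCT, spin and statistics, and analytic wave front set}, Theor. Math. Phys. {\bf 121} (1999), 1377; arXiv:hep-th/0605243.

\bibitem{S3} M.~A.~Soloviev, {\it Nonlocal extension of the Borchers classes of quantum fields}, arXiv:math-ph/0112053.

\bibitem{SS} A.~G.~Smirnov and M.~A.~Soloviev, {\it On Wick power series convergent to nonlocal fields}, arXiv:math-ph/0104007.

\bibitem{FH} K.~Fredenhagen and J.~Hertel, {\it Local algebras of observables and pointlike localized fields}, Commun. Math. Phys. {\bf 80} (1981), 555.

\bibitem{Su} S.~J.~Summers, {\it From algebras of local observables to quantum fields: generalized $H$-bounds}, Helv. Phys. Acta {\bf 60} (1987), 1004.

\bibitem{Bo} H.~Bostelmann, {\it Phase space properties and the short distance structure in quantum field theory}, J. Math. Phys. {\bf 46} (2005), 052301.

\bibitem{HO} R.~Haag and I.~Ojima, {\it On the problem of defining a specific theory within the frame of local quantum physics}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 64} (1996), 385.

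\bibitem{FJ} K.~Fredenhagen and M.~J\"or\ss, {\it Conformal Haag--Kastler nets, pointlike localized fields and the existence of operator product expansions}, Commun. Math. Phys. {\bf 176} (1996), 541.

\bibitem{HT} A.~G.~Henriques and J.~E.~Tener, {\it Every conformal net has an associated unitary VOA}, preprint (2025).

\bibitem{L} G.~Lechner, {\it Construction of quantum field theories with factorizing S-matrices}, Commun. Math. Phys. {\bf 277} (2008), 821.

\bibitem{NM} S.~Nagamachi and N.~Mugibayashi, {\it Hyperfunction quantum field theory}, Commun. Math. Phys. {\bf 46} (1976), 119.

\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, {\it On the duality condition for a Hermitian scalar field}, J. Math. Phys. {\bf 16} (1975), 985.

\bibitem{BGL} R.~Brunetti, D.~Guido and R.~Longo, {\it Modular structure and duality in conformal quantum field theory}, Commun. Math. Phys. {\bf 156} (1993), 201.

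\bibitem{M} J.~Mund, {\it The Bisognano--Wichmann theorem for massive theories}, Ann. Henri Poincar\'e {\bf 2} (2001), 907.

\bibitem{BE} D.~Buchholz and H.~Epstein, {\it Spin and statistics of quantum topological charges}, Fizika {\bf 17} (1985), 329.

\bibitem{BC} H.~Bostelmann and D.~Cadamuro, {\it Characterization of local observables in integrable quantum field theories}, Commun. Math. Phys. {\bf 337} (2015), 1199.

\bibitem{B1} H.-J.~Borchers, {\it The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. {\bf 143} (1992), 315.

\bibitem{B2} H.-J.~Borchers, {\it On revolutionizing quantum field theory with Tomita's modular theory}, J. Math. Phys. {\bf 41} (2000), 3604.

\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, {\it Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems}, J. Math. Phys. {\bf 43} (2002), 5514.

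\bibitem{BN} E.~Br\"uning and S.~Nagamachi, {\it Relativistic quantum field theory with a fundamental length}, J. Math. Phys. {\bf 45} (2004), 2199.

\bibitem{H} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\end{thebibliography}

\end{document}
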